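\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\title[Embedded minimal surfaces of least total curvature in $\HR$]{Embedded minimal surfaces\\ of least total curvature in $\HR$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42}
\keywords{Minimal surfaces, finite total curvature, Jenkins--Serrin graphs, horizontal catenoids, period problems}

\begin{document}

\begin{abstract}
For each $g\geq 1$, we determine exactly which numbers of ends and which finite values of the total curvature occur together for complete embedded minimal surfaces of genus $g$ in $\HR$. In particular, the least absolute total curvature in genus $g$ is $4\pi(g+1)$, and it is attained by surfaces with one end. We also find Jordan curves at infinity each of which bounds such a surface of every genus. The examples are vertical stacks of Jenkins--Serrin graphs and of surfaces conjugate to them, with one period problem for each pair of consecutive pieces.
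\end{abstract}

\maketitle

\section{Introduction}

The ends of a complete minimal surface $\Sigma$ of finite total curvature in $\HR$ are well understood, thanks to Hauswirth and Rosenberg~\cite{HR}, Hauswirth, Nelli, Sa Earp and Toubiana~\cite{HNST}, and Hauswirth, Menezes and Rodr\'iguez~\cite{HMR}. The surface is proper and has finite topology. Each end is asymptotic to a closed polygon at infinity, in which geodesics of $\HH\times\{+\infty\}$ and of $\HH\times\{-\infty\}$ alternate and are joined by ideal vertical lines. If $\Sigma$ has genus $g$ and $k$ ends, and its polygons contain altogether $m\geq k$ geodesics at height $+\infty$, then its Gauss curvature $K$ satisfies
\begin{equation}\label{eq:GB}
\int_\Sigma K=2\pi(2-2g-k-m).
\end{equation}
We call $(g,k,m)$ the \emph{type} of $\Sigma$.

This leads to the problem of deciding which types are realized by embedded surfaces, and in particular how small the total curvature can be in a given genus. The weaker question for the pair $(g,k)$ was raised by Coskunuzer~\cite{Cos}. The closest earlier results are the following.
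\begin{itemize}
\item Vertical planes are the only surfaces with $m=1$, and horizontal catenoids are the only ones with $k=m=2$, see~\cite{HNST,HMR}.
\item In genus zero there are the ideal Scherk graphs of Collin and Rosenberg~\cite{CR} and the twisted Scherk surfaces of Pyo and Rodr\'iguez~\cite{PR}, which have one end. There are also the $k$-noids of Morabito and Rodr\'iguez~\cite{MR} and Pyo~\cite{Pyo}, of type $(0,k,k)$.
\item Mart\'in, Mazzeo and Rodr\'iguez~\cite{MMR} obtained embedded surfaces of type $(g,k,k)$ for $k$ large in terms of $g$. They suggested that the number of ends of an embedded surface might have to grow with its genus. Castro-Infantes and Manzano~\cite{CM} obtained Alexandrov-embedded surfaces of type $(1,k,k)$ for every $k\geq3$.
\item Castro-Infantes and Rodr\'iguez~\cite{CIR} recently classified the asymptotic boundaries of embedded surfaces of total curvature $-4\pi$ and $-6\pi$, and proved that those of total curvature $-6\pi$ are simply connected.
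\end{itemize}

We solve the problem in every positive genus.

\begin{theorem}\label{thm:types}
Let $g\geq1$ and $m\geq k\geq1$. There is a complete embedded minimal surface in $\HR$ with finite total curvature and type $(g,k,m)$ if and only if $m\geq3$ and $(k,m)\neq(2,3)$.
\end{theorem}

The strategy has points in common with~\cite{CM}. There a handle is produced from a Jenkins--Serrin graph by conjugation. The vertical period is written as a flux of the vertical Killing field, and the periods are closed by an intermediate value argument, using their behavior at the extremes of the parameter range. Here the pieces are Jenkins--Serrin graphs over ideal polygons, together with horizontal catenoids, which are conjugate to Jenkins--Serrin graphs. We place them one above another. The parameters are the vertical gaps, and the periods are the vertical fluxes across the gaps. We show that each period is too large when its gap is short and too small when its gap is long, whatever the other gaps are.

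Unlike in~\cite{CM}, no reflections are available to join the pieces, so we join them by a perturbation argument. It uses the nondegeneracy of the horizontal catenoid proved in~\cite{MMR}, and the familiar device of solving modulo a substitute kernel, as in Kapouleas~\cite{Kap}. The use of the Poincar\'e--Miranda theorem for many periods follows Mazet and Traizet~\cite{MT}. Exponentially small interactions between Scherk-type pieces also appear in the Euclidean constructions of Chen and Traizet~\cite{CT}.

In $\R^3$ the least absolute total curvature in genus $g\geq1$ is $4\pi(g+1)$, by Sato~\cite{Sato} and Weber and Wolf~\cite{WW}, but no embedded surface attains it. In $\HR$ the same number is the minimum among embedded surfaces. Moreover, our estimates do not depend on the number of pieces, so the asymptotic boundary need not depend on the genus.

\begin{theorem}\label{thm:least}
A complete embedded minimal surface of genus $g\geq1$ in $\HR$ satisfies $\int|K|\geq4\pi(g+1)$, and equality implies that it has one end. There is a $2$-parameter family of polygonal Jordan curves at infinity, each of which bounds, for every $g\geq0$, a properly embedded minimal surface of genus $g$ and total curvature $-4\pi(g+1)$.
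\end{theorem}

Section~\ref{sec:prelim} collects what we need about ends, fluxes and the pieces. In Section~\ref{sec:construction} we build the surfaces and solve the period problems. We then rule out the remaining types and deduce both theorems.

\section{Preliminaries}\label{sec:prelim}

All surfaces are connected. We write $t$ for the height function, $N$ for a unit normal, $\nu=\langle N,\partial_t\rangle$, and $A$ for the second fundamental form. Its trace $H$ satisfies $\Delta t=H\nu$. The Jacobi operator is
\[J=\Delta+|A|^2+\mathrm{Ric}(N)=\Delta+|A|^2+\nu^2-1.\]
On a minimal surface, $J\nu=0$ and $K=-\frac12|A|^2-\nu^2$. The geodesic with ideal endpoints $p$ and $q$ is denoted by $(p,q)$.

In Fermi coordinates $(s,\sigma)$ around a geodesic $\gamma$, the ambient metric is $\cosh^2\!\sigma\,ds^2+d\sigma^2+dt^2$. A \emph{horizontal graph} $\sigma=v(s,t)$ over a region of $\gamma\times\R$ has area density
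\[W=\sqrt{(1+v_t^2)\cosh^2v+v_s^2}.\]
Put $|v|_2=|v|+|\nabla v|+|\nabla^2v|$, taken pointwise. The density $W$ is even in $(v,\nabla v)$, with quadratic part $\frac12(v^2+|\nabla v|^2)$. Hence the minimal surface equation has the form
\begin{equation}\label{eq:mse}
v_{ss}+v_{tt}-v=\mathcal N,\qquad |\mathcal N|\leq C|v|_2^3.
\end{equation}
We call a horizontal graph \emph{small} if it is minimal and $\|v\|_{C^{2,1/2}}\leq\eta$, where $\eta$ is a sufficiently small absolute constant. In that case~\eqref{eq:mse} can be read as a linear equation $\mathcal L_vv=0$, whose coefficients are $O(\eta^2)$-close in $C^{0,1/2}$ to those of $\partial_s^2+\partial_t^2-1$. The function $\cosh\frac s2+\cosh\frac t2$ is a proper positive supersolution. So $\mathcal L_v$ satisfies the maximum principle for bounded functions on any domain.

\begin{lemma}\label{lem:decay}
A small graph over a half-plane or an infinite strip satisfies $|v|_2\leq Ce^{-9r/10}$, where $r$ is the distance to the boundary and $C$ is absolute.
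\end{lemma}

\begin{proof}
If $x$ is the distance to a boundary line, then $e^{-9x/10}$ is a supersolution of $\mathcal L_v$. Compare $\pm v$ with $\eta$ times the sum of these functions over the one or two boundary lines, and apply the Schauder estimates.
\end{proof}

A \emph{wing} at an ideal point $p$ is a small graph over a half-plane $\{s\geq R,\ t\in\R\}$ of $\gamma\times\R$, where $\gamma(s)\to p$ as $s\to+\infty$. Geodesics ending at $p$ are asymptotic to each other. We always take $R$ so large that our wings are small graphs over each of the finitely many such geodesics under consideration. A \emph{sheet} is a small graph over $\gamma\times I$, with $I$ an interval, whose two portions $\{\pm s\geq R\}$ lie in wings. Applying Lemma~\ref{lem:decay} to the sheet and to these wings gives
\begin{equation}\label{eq:decay}
|v|_2\leq C\min\{e^{-9|s|/10},e^{-9r/10}\}\leq Ce^{-|s|/10-4r/5},\qquad r=\mathrm{dist}(t,\partial I),
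\end{equation}
where $C$ depends only on $R$.

In these terms, the structure of an end of finite total curvature, see~\cite[\S2]{HNST} and~\cite{HMR}, is as follows. The end has a cyclic list of ideal vertices $p_1,\dots,p_{2a}$, with $p_i\neq p_{i+1}$. Outside a compact set it is the union of
\begin{itemize}
\item a sheet over $(p_{2i-1},p_{2i})\times[R,+\infty)$ for each $i$ (the \emph{top} sides),
\item a sheet over $(p_{2i},p_{2i+1})\times(-\infty,-R]$ for each $i$ (the \emph{bottom} sides),
\item a wing at each $p_i$, which overlaps the two adjacent sheets.
\end{itemize}

We now compute vertical fluxes. The flux of $\partial_t$ across a level curve of a horizontal graph has density $(\cosh^2v+v_s^2)/W$ with respect to $ds$. We define the \emph{excess flux} of a sheet by
\begin{equation}\label{eq:F}
F=\int_\R\Big(\frac{\cosh^2v+v_s^2}{W}-1\Big)ds=\int_\R\Big(\tfrac12(v^2+v_s^2-v_t^2)+O(|v|_2^4)\Big)ds.
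\end{equation}
By the divergence theorem and~\eqref{eq:decay}, $F$ does not depend on $t\in I$, and $F=0$ if $I$ is unbounded. The flux across a curve is the height gained along the conjugate curve. Thus $F$ is a renormalized vertical period of the conjugate surface, like the first period in~\cite{CM}.

Given a finite family $M$ of geodesics, let $L(M)$ be their total length outside fixed small horodisks at their endpoints. If $M$ and $M'$ have the same endpoints, counted with multiplicity, then $L(M)-L(M')$ does not depend on the horodisks. In the disk or the half-plane model, this difference can be computed by assigning the length $2\log|p-q|$ to $(p,q)$, and $0$ to $(p,\infty)$. An ideal quadrilateral is regular exactly when its two pairs of opposite sides have the same $L$.

\begin{lemma}\label{lem:flux}
Let $\Sigma$ be a proper surface, not necessarily minimal, whose part $\Sigma'$ between two heights $t_-<t_+$ consists of pieces of finitely many wings outside a compact set. Suppose that its level set at height $t_\pm$ consists of cross-sections of sheets over a family $M_\pm$ of geodesics, with total excess flux $\mathcal P_\pm$. Then
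\[\int_{\Sigma'}H\nu=\big(\mathcal P_++L(M_+)\big)-\big(\mathcal P_-+L(M_-)\big).\]
\end{lemma}

\begin{proof}
Remove the vertical cylinders over small horodisks at the vertices, integrate $\Delta t=H\nu$, and let the horodisks shrink. On the lateral boundary the length stays bounded and the conormal becomes horizontal, by Lemma~\ref{lem:decay}. So its contribution tends to zero. A horocycle at an endpoint of $\gamma$ has equation $\pm s-\log\cosh\sigma=\text{const}$. Hence the upward flux at height $t_\pm$ differs from $\mathcal P_\pm+L(M_\pm)$ by a quantity that tends to zero.
\end{proof}

Our pieces, which we call \emph{blocks}, are of two kinds. Each is properly embedded, has finite total curvature, and projects into the interior of an ideal polygon $Q$.
\begin{enumerate}
\item \textbf{Scherk blocks}~\cite{CR}. Here $Q$ is a regular ideal $2a$-gon, $a\geq2$. The block is the Jenkins--Serrin graph over $Q$ with values $+\infty$ and $-\infty$ on alternate sides, which are its top and bottom sides. We normalize it to have height $0$ at the center of $Q$.
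\item \textbf{Catenoid blocks}~\cite{MR,Pyo}, see also~\cite[\S2]{MMR}. These are the horizontal catenoids. They are obtained by conjugating a Jenkins--Serrin graph over a quadrilateral with two ideal vertices, and reflecting in $\{t=0\}$. There is one for each pair of geodesics $\gamma,\gamma'$ whose distance is positive and less than the distance between opposite sides of a regular ideal quadrilateral. Equivalently, $L(\{\gamma,\gamma'\})$ exceeds $L$ of the other two sides of the quadrilateral $Q$ that they span. The block is an annulus, and its half $\{t>0\}$ is a vertical graph. Each of $\gamma,\gamma'$ is both a top and a bottom side.
\end{enumerate}

\begin{lemma}\label{lem:kernel}
Every bounded solution of $Jf=0$ on a block is a multiple of $\nu$.
\end{lemma}

\begin{proof}
A block has bounded geometry and quadratic intrinsic area growth, and the potential of $J$ tends to $-1$ at infinity. By the maximum principle $f$ decays exponentially, so $f\in L^2$.

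On a Scherk block $\nu$ has no zeros, and $w=f/\nu$ is smooth. A horizontal catenoid has no nonzero decaying Jacobi field that is even under $t\mapsto-t$, by~\cite[Theorem~1.2]{MMR}. So in that case $f$ is odd. The function $\nu$ vanishes only on $\{t=0\}$, and there to first order by Hopf's lemma. Hence $w=f/\nu$ is again smooth.

In both cases $\mathrm{div}(\nu^2\nabla w)=0$. This gives $\int\chi^2\nu^2|\nabla w|^2\leq4\int f^2|\nabla\chi|^2$ for every compactly supported $\chi$. Letting $\chi\to1$ with bounded gradient shows that $w$ is constant.
\end{proof}

\section{Construction of embedded surfaces of prescribed type}\label{sec:construction}

\subsection{The stacking construction}

Let $V$ be a set of $2m$ ideal points. A \emph{matching} is a family of $m$ disjoint geodesics whose set of endpoints is $V$. A \emph{stack} consists of matchings $M_0,\dots,M_n$ and blocks $B_1,\dots,B_n$, $n\geq2$, with polygons $Q_1,\dots,Q_n$, subject to the following conditions.
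\begin{enumerate}[label=(S\arabic*)]
\item $M_j$ is obtained from $M_{j-1}$ by replacing the bottom sides of $B_j$ with its top sides, and the other geodesics of $M_j$ are disjoint from $Q_j$. Every point of $V$ is a vertex of some $Q_j$.
\item For each $j<n$, some top side of $B_j$ is a bottom side of $B_{j+1}$.
\item Suppose $\gamma$ is a top side of $B_i$, and $B_j$ is the first later block having $\gamma$ as a bottom side. Then $Q_i$ and $Q_j$ lie on the same side of $\gamma$. We call $\gamma$ a \emph{link} from $B_i$ to $B_j$.
\item There are arbitrarily small displacements of the points of $V$ after which $L(M_0)=L(M_n)>L(M_j)$ for all $0<j<n$.
\end{enumerate}
Before the displacement all the $L(M_j)$ are equal.

Only finitely many blocks and matchings have their vertices in $V$. For this reason, \emph{all constants below depend only on $V$}, and not on $n$ or on the stack.

Let $D$ be large and $d=(d_1,\dots,d_{n-1})\in[D,\infty)^{n-1}$. Put $t_1=0$ and $t_{j+1}=t_j+d_j$. In each block, multiply the functions that describe the sheets by $\chi(t/D)$, where $\chi$ is a fixed cutoff equal to $1$ on $[-\frac18,\frac18]$ and to $0$ outside $[-\frac14,\frac14]$. Translate the modified $B_j$ to height $t_j$. We define a surface $S(d)$ as follows.
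\begin{itemize}
\item In the slab $|t-t_j|\leq D/3$, it is the modified block together with the vertical planes over the remaining geodesics of $M_j$.
\item Between the $j$-th slab and the next one, it is $M_j\times\R$. Below the first slab it is $M_0\times\R$, and above the last one it is $M_n\times\R$.
\end{itemize}

By (S1) and (S2), $S(d)$ is connected and properly embedded. It has uniformly bounded geometry and a tubular neighborhood of uniform width. Its mean curvature tends to zero in $C^{0,1/2}$ as $D\to\infty$. Its ends correspond to the cycles formed alternately by geodesics of $M_0$ and of $M_n$. If $B_j$ has $a_j$ top sides, then cutting along one level in each gap gives the Euler characteristic
\begin{equation}\label{eq:euler}
\chi(S(d))=m+\sum_{j=1}^n\big(\chi(B_j)-a_j\big).
\end{equation}
A Scherk block contributes $1-a_j$ to this sum, and a catenoid block contributes $-2$.

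Next we displace the vertices. In the disk model, move each $p\in V$ by an angle $\delta_p$, and let $\delta=\max|\delta_p|$. Fix smooth functions $\chi_p$ on the closed disk, equal to $1$ near $p$ and to $0$ near the other vertices, and set
\[\Phi(z,t)=\big(e^{i\sum_p\delta_p\chi_p(z)}z,\ t\big).\]
For small $\delta$ this is a diffeomorphism. Over the $1$-neighborhood of the convex hull of $V$, it is a local isometry except over a fixed compact set. So it changes the metric there by $O(\delta)$ in every $C^l$ norm. It sends each plane $(p,q)\times\R$, with $p,q\in V$, to a horizontal graph of size $O(\delta)$ over the displaced plane.

Finally, fix on each block a smooth function $\phi$ with compact support in $\{|t|<1\}$ and $\int\phi\nu=1$. Let $\phi_j$ be its copy on $S(d)$ coming from $B_j$. From now on, $o(1)$ denotes a quantity that tends to zero as $D\to\infty$ and $\delta\to0$, uniformly in $d$ and in the stack.

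\begin{lemma}\label{lem:reduction}
For $D$ large and $\delta$ small, there are $f\in C^{2,1/2}(S(d))$ and $c\in\R^n$ with $\|f\|_{C^{2,1/2}}+\max|c_j|=o(1)$, such that the image $\Sigma(d)$ under $\Phi$ of the normal graph of $f$ has mean curvature $H=\sum_jc_j\phi_j$. They depend continuously on $d$.
\end{lemma}

\begin{proof}
Use H\"older spaces of bounded functions, and the maximum norm on $\R^n$. We claim that
\[\mathcal J(f,c)=\Big(Jf-\sum_jc_j\phi_j,\ \big(\textstyle\int f\phi_j\big)_j\Big)\]
is an isomorphism from $C^{2,1/2}\times\R^n$ to $C^{0,1/2}\times\R^n$, with uniformly bounded inverse for $D$ large.

Outside a compact set the potential of $J$ is at most $-\frac12$. So $J$ is a compact perturbation of an invertible operator, and $\mathcal J$ is Fredholm of index zero. By the Schauder estimates, it suffices to exclude a sequence of stacks with $D\to\infty$, $\sup|f|+\max|c_j|=1$ and $\mathcal J(f,c)\to0$.

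Choose any one block in each stack of the sequence, and translate it to height $0$. A subsequence converges to a bounded solution of $Jf_\infty=c_\infty\phi$ on a block, with $\int f_\infty\phi=0$. By~\eqref{eq:decay} and Lemma~\ref{lem:decay}, $\nu$ and $\nabla\nu$ decay exponentially. Integrating against $\nu$ therefore gives $c_\infty=0$, and then Lemma~\ref{lem:kernel} gives $f_\infty=0$.

It follows that $\max|c_j|\to0$, and that points where $|f|\geq\frac12$ move to infinite intrinsic distance from the supports of all the $\phi_j$. Around such points the surfaces converge to a vertical plane, up to isometries. We obtain a nonzero bounded solution of $\Delta f_\infty=f_\infty$ on $\R^2$. This contradicts the maximum principle and proves the claim.

The mean curvature of the image under $\Phi$ of the graph of $f$ is $H_0+Jf+\mathcal Q(f)$. Here $\|H_0\|_{C^{0,1/2}}=o(1)$ and $\mathcal Q(0)=0$, and $\mathcal Q$ has Lipschitz constant at most $C(\varrho+\delta)$ on the ball of radius $\varrho$. Hence
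\[(f,c)\mapsto-\mathcal J^{-1}\big(H_0+\mathcal Q(f),0\big)\]
is a contraction of a fixed small ball, and its fixed point has norm $o(1)$. For nearby values of $d$, identify the surfaces $S(d)$ by stretching the regions between the slabs vertically. The contraction then depends continuously on $d$, and so does its fixed point.
\end{proof}

The surface $\Sigma(d)$ is properly embedded and diffeomorphic to $S(d)$. Fix $R$ large, and then take $D$ large and $\delta$ small. Then $\Sigma(d)$ has
\begin{itemize}
\item a wing at each displaced vertex,
\item a sheet over $\gamma\times[t_i+R,t_j-R]$ for each displaced link $\gamma$ from $B_i$ to $B_j$,
\item an unbounded sheet for each displaced geodesic of $M_0$ and of $M_n$.
\end{itemize}

Let $\mathcal P_j(d)$ be the total excess flux of the $m$ sheets that cross the middle of the gap between $B_j$ and $B_{j+1}$. By~\eqref{eq:decay} and dominated convergence, it is continuous in $d$. Below $B_1$ and above $B_n$ all sheets are unbounded, so the corresponding totals are $\mathcal P_0=\mathcal P_n=0$. Lemma~\ref{lem:flux} gives
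\begin{equation}\label{eq:cj}
c_j\int_{\Sigma(d)}\phi_j\nu=\big(\mathcal P_j+L(M_j)\big)-\big(\mathcal P_{j-1}+L(M_{j-1})\big),\qquad1\leq j\leq n,
\end{equation}
where $L$ is computed after the displacement. The integral equals $1+o(1)$. So, for a displacement as in (S4), $\Sigma(d)$ is minimal as soon as $d$ solves the \textbf{period problems}
\begin{equation}\label{eq:periods}
\mathcal P_j(d)=\varepsilon_j,\qquad\text{where }\varepsilon_j=L(M_0)-L(M_j)>0,\quad 0<j<n.
\end{equation}

\subsection{Solving the period problems}

The periods are much smaller than the $o(1)$ errors of Lemma~\ref{lem:reduction}, so their sign needs a separate argument. This is where (S3) is used. Write $\omega(x)=x^{-1/2}e^{-x}$.

\begin{lemma}\label{lem:period}
There is $C>1$ such that, for $D$ large and $\delta$ small, the sheet of $\Sigma(d)$ over any link from $B_i$ to $B_j$ satisfies
\[C^{-1}\omega(t_j-t_i)\leq F\leq C\,\omega(t_j-t_i).\]
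\end{lemma}

\begin{proof}
Translate the sheet so that it is the graph of $v$ over $\R\times[0,\ell]$, with $\ell=t_j-t_i-2R$. Choose $\sigma>0$ on the side of $Q_i$ and $Q_j$. Let $\hat v(\xi,t)=\int v\,e^{-is\xi}ds$ and $\lambda=\sqrt{1+\xi^2}$. Equation~\eqref{eq:mse} becomes $\hat v_{tt}-\lambda^2\hat v=\hat{\mathcal N}$, and~\eqref{eq:decay} gives
\begin{equation}\label{eq:N}
|\mathcal N|\leq C\exp\big(-\tfrac3{10}|s|-\tfrac{12}5\min\{t,\ell-t\}\big).
\end{equation}
Define
\[X(\xi)=e^{\lambda\ell/2}(\lambda\hat v-\hat v_t)(\xi,\tfrac\ell2),\qquad Y(\xi)=e^{\lambda\ell/2}(\lambda\hat v+\hat v_t)(\xi,\tfrac\ell2).\]
Evaluate~\eqref{eq:F} at $t=\ell/2$. Plancherel's theorem and~\eqref{eq:decay} yield
\begin{equation}\label{eq:plancherel}
F=\frac1{4\pi}\int_\R e^{-\lambda\ell}\re(X\overline Y)\,d\xi+O(e^{-8\ell/5}).
\end{equation}
Since $\partial_t\big(e^{\lambda t}(\lambda\hat v-\hat v_t)\big)=-e^{\lambda t}\hat{\mathcal N}$, we have
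\begin{equation}\label{eq:X}
X(\xi)=(\lambda\hat v-\hat v_t)(\xi,0)-\int_0^{\ell/2}e^{\lambda t}\hat{\mathcal N}(\xi,t)\,dt.
\end{equation}
The substitution $t\mapsto\ell-t$ gives the same formula for $Y$.

On the set $\{\lambda\geq2\}$, formulas~\eqref{eq:N} and~\eqref{eq:X} show that $e^{-\lambda\ell/2}X$ has $L^2$ norm at most
\[Ce^{-\ell}+C\int_0^{\ell/2}e^{-2(\ell/2-t)}e^{-12t/5}\,dt\leq Ce^{-\ell},\]
and likewise for $Y$. This set therefore contributes $O(e^{-2\ell})$ to~\eqref{eq:plancherel}. On $\{\lambda\leq2\}$, the same formulas and the exponential decay in $s$ show that $X$ and $Y$ are uniformly bounded and uniformly Lipschitz. Laplace's method then gives
\begin{equation}\label{eq:laplace}
F=\frac{\omega(\ell)}{\sqrt{8\pi}}\big(X(0)Y(0)+O(\ell^{-1/2})\big).
\end{equation}

It remains to bound $X(0)$ and $Y(0)$ from below, and by symmetry we treat only $X(0)$. Let $v^0$, defined on $\R\times[0,\infty)$, describe the corresponding top sheet of the block $B_i$ itself. Let $\mathcal N^0$ be its nonlinear term, and put $h(t)=\int v^0(s,t)\,ds$. By Lemma~\ref{lem:reduction}, $v-v^0=o(1)$ in $C^2$ on compact sets. Dominated convergence in~\eqref{eq:X} gives $X(0)=X^0+o(1)$, where
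\[X^0=(h-h')(0)-\int_0^\infty e^t\hat{\mathcal N}^0(0,t)\,dt.\]
The same differential identity gives $e^t(h-h')=X^0+O(e^{-7t/5})$. As $h$ is bounded,
\begin{equation}\label{eq:h}
h(t)=e^t\int_t^\infty e^{-x}(h-h')(x)\,dx=\tfrac12X^0e^{-t}+O(e^{-12t/5}).
\end{equation}

Now $v^0>0$, because $B_i$ projects into the interior of $Q_i$. The function $w=e^{-2t}(1+\cos s)$ satisfies
\[w_{ss}+w_{tt}-w=e^{-2t}(3+2\cos s)\geq e^{-2t}.\]
It is therefore a subsolution of $\mathcal L_{v^0}$, and it vanishes for $s=\pm\pi$. By the maximum principle, $v^0\geq c\,w$ on $[-\pi,\pi]\times[0,\infty)$ for some $c>0$. Hence $h(t)\geq2\pi c\,e^{-2t}$, which is compatible with~\eqref{eq:h} only if $X^0>0$. Only finitely many values $X^0$ occur, so the lemma follows from~\eqref{eq:laplace}.
\end{proof}

\begin{proposition}\label{prop:stack}
There is $\delta_0>0$, depending only on $V$, with the following property. For every stack on $V$ and every displacement as in \emph{(S4)} with $\delta<\delta_0$, some $\Sigma(d)$ is a properly embedded minimal surface of finite total curvature. Its top and bottom sides are the displaced geodesics of $M_n$ and $M_0$, respectively.
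\end{proposition}

\begin{proof}
Fix $D$ and $\delta_0$ so that Lemmas~\ref{lem:reduction} and~\ref{lem:period} apply. Each sheet that crosses the $j$-th gap is either unbounded, so that $F=0$, or lies over a link between blocks whose heights differ by at least $d_j$. By (S2), this difference is exactly $d_j$ for at least one sheet. Since $\omega$ is decreasing,
\[C^{-1}\omega(d_j)\leq\mathcal P_j(d)\leq mC\,\omega(d_j)\qquad\text{for all }d\in[D,\infty)^{n-1}.\]

Decrease $\delta_0$ so that all $\varepsilon_j<C^{-1}\omega(D)$. Then choose $D'>D$ with $mC\omega(D')<\min_j\varepsilon_j$. On the cube $[D,D']^{n-1}$, the continuous function $\mathcal P_j-\varepsilon_j$ is positive on the face $d_j=D$ and negative on the face $d_j=D'$. By the Poincar\'e--Miranda theorem, these $n-1$ functions have a common zero. It solves~\eqref{eq:periods}, so $\Sigma(d)$ is minimal by~\eqref{eq:cj}.

Outside a compact set, $\Sigma(d)$ is covered by its unbounded sheets and by pieces of wings of bounded height. On these pieces $|K|\leq C|v|_2^2$, which is integrable by~\eqref{eq:decay} and Lemma~\ref{lem:decay}. The same estimates identify the top and bottom sides.
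\end{proof}

\subsection{The choice of the stacks}\label{subsec:examples}

By the \emph{type} of a stack we mean the type of the surface given by Proposition~\ref{prop:stack}. It is determined by~\eqref{eq:euler} and by the cycles of $M_0\cup M_n$.

\medskip
\noindent\textbf{(a) Type $(g,1,m)$ for $g\geq0$ and $m\geq3$.}
In the half-plane model, take a regular ideal $(2m-2)$-gon with vertices $0<y_1<\dots<y_{2m-4}<\infty$. After a dilation, $y_1>2$. Put
\[\gamma_1=(0,\infty),\quad\gamma_2=(1,2),\quad\gamma_3=(y_1,y_2),\quad\dots,\quad\gamma_m=(y_{2m-5},y_{2m-4}).\]
We choose the dilation with $y_1$ so close to $2$ that $\gamma_2$ and $\gamma_3$ carry a catenoid block. The stack has $n=g+2$ blocks:
\begin{itemize}
\item $B_1$ is the Scherk block with vertices $0,1,2,\infty$ and top sides $\gamma_1,\gamma_2$;
\item $B_2,\dots,B_{g+1}$ are copies of the catenoid block on $\gamma_2,\gamma_3$;
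\item $B_n$ is the Scherk block over the $(2m-2)$-gon with bottom sides $\gamma_1,\gamma_3,\dots,\gamma_m$.
\end{itemize}
Thus $M_j=\{\gamma_1,\dots,\gamma_m\}$ for $0<j<n$. Each $\gamma_i$ is a side of the convex hull of $V$, which gives (S1) and (S3), and (S2) is clear.

For (S4), move the right endpoints of $\gamma_2$ and $\gamma_m$ so that their Euclidean diameters are multiplied by $e^{-\varepsilon/2}$. In $Q_1$ and $Q_n$, respectively, the other side at the moved vertex ends at $\infty$. Hence $L(M_0)-L(M_j)=L(M_n)-L(M_j)=\varepsilon$ for $0<j<n$.

The matchings $M_0$ and $M_n$ form the single cycle $0,1,2,\infty,y_{2m-4},\dots,y_1$. Formula~\eqref{eq:euler} gives $\chi=m-1-2g-(m-2)=1-2g$. So there is one end, and the genus is $g$.

\medskip
\noindent\textbf{(b) Type $(g,3,4)$ for $g\geq1$.}
In the disk model, let $V$ consist of the points $e^{i\pi a/4}$, labeled by $a\in\mathbb Z_8$. For $0\leq j\leq7$, let $M_j$ be obtained by adding $5j$ to all labels in $M_0$, where
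\[M_0=\{(1,4),(2,3),(5,6),(7,8)\},\qquad\text{so that}\qquad M_1=\{(6,1),(7,8),(2,3),(4,5)\}.\]
The quadrilateral $Q_1$ with vertices $1,4,5,6$ is symmetric about its diagonal $(1,5)$, hence regular. Let $B_1$ be its Scherk block with bottom sides $(1,4)$ and $(5,6)$. Let $B_2,\dots,B_7$ be obtained by repeatedly adding $5$ to the labels. Then (S1) holds.

Each $M_j$ consists of three sides of the octagon and one diagonal. For $0<j<7$ this diagonal is a link from $B_j$ to $B_{j+1}$, which gives (S2). The polygon $Q_2$ has vertices $6,1,2,3$, so it lies on the same side of $(6,1)$ as $Q_1$. By rotation, (S3) holds for all the diagonals. It is automatic for sides of the octagon.

To check (S4), put $\zeta=e^{3\pi i/4}$, and move the vertex $a$ with angular velocity $\re(w\zeta^a)$, where $w\in\mathbb C$. The geodesic between the angles $\theta<\theta'$ is assigned the length $2\log(2\sin\frac{\theta'-\theta}2)$. So the derivative of $L(M_j)$ is $\re(w\kappa\zeta^{5j})=\re(w\kappa e^{-i\pi j/4})$, where
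\begin{align*}
\kappa&=\cot\tfrac{3\pi}8\,(\zeta^4-\zeta)+\cot\tfrac\pi8\,(\zeta^3-\zeta^2+\zeta^6-\zeta^5+\zeta^8-\zeta^7)\\
&=4+4(1+\sqrt2)\,i\neq0.
\end{align*}
For $w\kappa=e^{-i\pi/8}$ these derivatives are $\cos\frac{(2j+1)\pi}8$. They are equal for $j=0$ and $j=7$, and strictly smaller for $0<j<7$. Moreover, the differential of $L(M_0)-L(M_7)$ does not vanish for all $w$. Hence $\{L(M_0)=L(M_7)\}$ is a smooth hypersurface near $V$, tangent to our velocity. A curve in it with this velocity gives (S4).

We have $M_7=\{(4,7),(5,6),(8,1),(2,3)\}$. So $M_0\cup M_7$ has three cycles, with vertex sets $\{2,3\}$, $\{5,6\}$ and $\{1,4,7,8\}$. Since $\chi=4-7=-3$, the genus is $1$.

Now let $\overline B_2$ be the reflection of $B_2$ in $\{t=0\}$, and replace $B_2$ with $B_2,\overline B_2,B_2$. This only repeats the matchings $M_1$ and $M_2$, and the new links have the same polygon at both ends. So (S1)--(S4) persist, the ends are unchanged, and the genus increases by one. Iterating gives every $g\geq1$.

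\medskip
\noindent\textbf{(c) Type $(0,2,2)$.}
Take the block $B_1$ of (a), followed by its reflection in $\{t=0\}$, and displace the vertex $2$ as in (a).

\medskip
\noindent\textbf{(d) From type $(g,k,m)$ to type $(g+q,k+1,m+1)$, for any $q\geq0$.}
Given a stack, let $\gamma$ be a link from $B_1$ to $B_2$. Use a half-plane model in which $\gamma=(0,\infty)$ and $Q_1,Q_2$ lie to its right. Choose $z>0$ such that no point $p\in V$ satisfies $0<p\leq3z$.

The geodesic $\gamma'=(z,3z)$ is disjoint from the convex hull of $V$, and the pair $\gamma,\gamma'$ carries a catenoid block. The quadrilateral of this block misses the other geodesics of $M_1$, since each of them has both endpoints negative or both greater than $3z$. Add $\gamma'$ to every matching, and insert $q+1$ copies of this block between $B_1$ and $B_2$. The new links lie over $\gamma$ and $\gamma'$ and satisfy (S3), and no new values of $L(M_0)-L(M_j)$ appear. So the result is a stack. It has one more end, and $\chi$ changes by $1-2(q+1)$. Hence the genus increases by $q$.

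\subsection{The excluded types}

The next lemma is proved by sliding a Scherk graph, in the spirit of the half-space theorem of Menezes~\cite{Men}. Its case $k=1$ is essentially the characterization of Scherk graphs in~\cite{HMR}, and its cases of total curvature $-6\pi$ follow from~\cite{CIR}.

\begin{lemma}\label{lem:obstruction}
Let $\Sigma$ be a complete embedded minimal surface of finite total curvature with $k\leq2$ and $m=k+1$. Then $\Sigma$ is a Scherk graph. In particular, $k=1$ and $g=0$.
\end{lemma}

\begin{proof}
One end $E$ has four vertices $p_1,\dots,p_4$. If $k=2$, the other end $E'$ has a single geodesic $\gamma$ as its top and bottom side. Embeddedness has two consequences. Two top sides, or two bottom sides, cannot cross. Also, two wings at the same ideal point are disjoint graphs over a common half-plane, so they keep their order at all heights.

\emph{Step 1: position of the sides.} Suppose $p_1=p_3$. As $t$ goes from $-\infty$ to $+\infty$, one wing of $E$ at this point passes from $(p_1,p_4)$ to $(p_1,p_2)$, and the other does the opposite. Since their order is preserved, $p_2=p_4$. Then $E$ is a connected two-valued horizontal graph over the exterior of a compact set in a plane. This is impossible, because its two values are ordered. Thus $p_1\neq p_3$, and likewise $p_2\neq p_4$. As neither the top nor the bottom sides cross, the four sides bound an ideal quadrilateral $Q$. Lemma~\ref{lem:flux}, applied with $\pm t_\pm$ large, shows that $Q$ is regular.

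If $k=2$, then $\gamma$ crosses no side of $Q$. It is not a diagonal of $Q$ either, for then a wing of $E$ would pass from one side of a wing of $E'$ to the other. So $\gamma$ lies in the closed half-plane beyond some side of $Q$. After a reflection in a slice, we may assume that this is a bottom side.

Let $\sigma$ be the signed distance to the plane over a top side of $Q$, positive away from $Q$. Then $\limsup\sigma\leq0$ at infinity in $\Sigma$, and $\Delta\sinh\sigma=(1+\nu^2)\sinh\sigma$ on $\Sigma$. The maximum principle gives $\sigma<0$. So $\Sigma$ misses the planes over the two top sides of $Q$, and the top sheets of $E$ meet $\mathrm{int}(Q)\times\R$.

\emph{Step 2: behavior at infinity.} Let $S$ be the Scherk block over $Q$ with the same top sides as $E$, and write it as the graph of $u$. Let $S_\tau$ be the graph of $u+\tau$, let $\rho_\tau$ be the distance to $S_\tau$, and put
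\[U_\tau=\{(z,t):z\in\mathrm{int}(Q),\ t<u(z)+\tau\}.\]
The boundary of $U_\tau$ consists of $S_\tau$ and the planes over the two top sides.

We claim the following. If $\tau_i$ is bounded above and $q_i\in\Sigma\cap\overline{U_{\tau_i}}$ diverges, then $\rho_{\tau_i}(q_i)\to0$, and the points of $S_{\tau_i}$ nearest to $q_i$ correspond to a divergent sequence in $S$.

Indeed, after passing to a subsequence there are two cases. In the first, the distance from the projection of $q_i$ to the bottom sides of $Q$ tends to zero. This covers points that diverge along $E'$, along the bottom sheets of $E$, or horizontally along the wings of $E$. Since $u=-\infty$ on the bottom sides, a short horizontal segment from $q_i$ reaches $S_{\tau_i}$, and the claim follows. In the second case, $q_i$ lies in a top sheet of $E$ and $t(q_i)\to+\infty$. Then $t(q_i)-\tau_i\to+\infty$ too, so near $q_i$ both $\Sigma$ and $S_{\tau_i}$ approach the same vertical plane. The claim follows again.

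\emph{Step 3: sliding.} Let $\tau_*$ be the infimum of those $\tau$ for which $\Sigma\cap U_\tau\neq\emptyset$. By Step 1, $\tau_*\in[-\infty,+\infty)$. Take $\tau_i\searrow\tau_*$ with $\tau_i>\tau_*$, and suppose that $\Sigma$ is not a vertical translate of $S$. Then $\Sigma$ misses $\bigcap_i\overline{U_{\tau_i}}$. If $\tau_*=-\infty$, this set is the union of the two top planes. If $\tau_*$ is finite, it is $\overline{U_{\tau_*}}$, and a point of $\Sigma\cap S_{\tau_*}$ would be a one-sided tangency.

By Step 2, $\rho_{\tau_i}$ attains a positive maximum on $\Sigma\cap\overline{U_{\tau_i}}$, at a point $q_i\in U_{\tau_i}$. The sequence $q_i$ must diverge, so Step 2 also applies to it. The surface $S$ has a tubular neighborhood of uniform width, and $|A|^2+\mathrm{Ric}(N)\to-1$ at infinity in $S$. Write $A_r$ for the second fundamental form of the parallel surface at distance $r$. For large $i$, the Riccati equation shows that the ambient Laplacian of $\rho_{\tau_i}$ at $q_i$ is
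\[-\int_0^{\rho_{\tau_i}(q_i)}\big(|A_r|^2+\mathrm{Ric}(\nabla\rho_{\tau_i})\big)\,dr>0.\]
At $q_i$ the minimal surface $\Sigma$ is tangent to a parallel surface. So this number is also the Laplacian of $\rho_{\tau_i}|_\Sigma$ at $q_i$, which is impossible at a maximum.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:types} and~\ref{thm:least}]
Let $g\geq1$. If $m=1$, the surface is a vertical plane, by the maximum principle for $\sinh\sigma$ used above. If $k=m=2$, it is a horizontal catenoid by~\cite{HNST,HMR}. Both have genus zero. Lemma~\ref{lem:obstruction} excludes $(k,m)=(1,2)$ and $(2,3)$. So the conditions of Theorem~\ref{thm:types} are necessary.

Conversely, by Proposition~\ref{prop:stack} it suffices to find a stack of each remaining type. We use the stacks of Section~\ref{subsec:examples}.
\begin{itemize}
\item If $m\geq k+2$, start from (a) with type $(g,1,m-k+1)$, and apply (d) $k-1$ times with $q=0$.
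\item If $m=k+1$ and $k\geq3$, start from (b), and apply (d) $k-3$ times with $q=0$.
\item If $m=k\geq3$, start from (c), and apply (d) once with $q=g$ and $k-3$ times with $q=0$.
\end{itemize}
This proves Theorem~\ref{thm:types}.

For the inequality in Theorem~\ref{thm:least} we may assume that the total curvature is finite. Since $m\geq3$, formula~\eqref{eq:GB} gives $\int|K|=2\pi(2g-2+k+m)\geq4\pi(g+1)$, with equality only for $(k,m)=(1,3)$.

Finally, consider (a) with $m=3$, so that $\gamma_3=(x,2x)$ with $x>2$. The catenoid block on $\gamma_2,\gamma_3$ exists when $x>(x-2)(2x-1)$, that is, for $2<x<\frac12(3+\sqrt5)$. Put $b=1+e^{-\varepsilon/2}$. The displaced matchings are
\[M_0=\{(0,1),(b,\infty),(x,bx)\},\qquad M_n=\{(1,b),(0,x),(bx,\infty)\}.\]
Place them at heights $-\infty$ and $+\infty$, respectively. Together with the six ideal vertical lines at their endpoints, they form a Jordan curve $\Gamma_{x,b}$. Neither $V$ nor the displacement depends on $g$, and $\delta_0$ in Proposition~\ref{prop:stack} depends only on $V$. Hence, for each such $x$ and all $b<2$ close enough to $2$, the curve $\Gamma_{x,b}$ bounds a properly embedded minimal surface of type $(g,1,3)$ for every $g\geq0$. By~\eqref{eq:GB}, its total curvature is $-4\pi(g+1)$.
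\end{proof}

\begin{remark}
In genus zero, the same arguments realize every type with $m\geq k+2$ or $m=k\geq2$, and exclude $(0,2,3)$. They do not decide the types $(0,k,k+1)$ with $k\geq3$, because the stack (b) already has a handle. We have not shown that the solution of~\eqref{eq:periods} is unique.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CM} J.\ Castro-Infantes, J.\ M.\ Manzano. Genus one minimal $k$-noids and saddle towers in $\HR$. arXiv:2001.07028.

\bibitem{CIR} J.\ Castro-Infantes, M.\ Rodr\'iguez. Minimal surfaces in $\HR$ with finite total curvature and embedded ends. arXiv:2609.07885.

\bibitem{CT} H.\ Chen, M.\ Traizet. Gluing Karcher--Scherk saddle towers I: Triply periodic minimal surfaces. \emph{J.\ Reine Angew.\ Math.}, \textbf{808} (2024).

\bibitem{CR} P.\ Collin, H.\ Rosenberg. Construction of harmonic diffeomorphisms and minimal graphs. \emph{Ann.\ of Math.\ (2)}, \textbf{172} (2010), 1879--1906.

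\bibitem{Cos} B.\ Coskunuzer. Minimal surfaces with arbitrary topology in $\HR$. arXiv:1404.0214.

\bibitem{HMR} L.\ Hauswirth, A.\ Menezes, M.\ Rodr\'iguez. On the characterization of minimal surfaces with finite total curvature in $\HR$ and $\widetilde{PSL}_2(\R)$. \emph{Calc.\ Var.}, \textbf{58} (2019), Art.\ 80.

\bibitem{HNST} L.\ Hauswirth, B.\ Nelli, R.\ Sa Earp, E.\ Toubiana. A Schoen theorem for minimal surfaces in $\HR$. \emph{Adv.\ Math.}, \textbf{274} (2015), 199--240.

\bibitem{HR} L.\ Hauswirth, H.\ Rosenberg. Minimal surfaces of finite total curvature in $\HR$. \emph{Mat.\ Contemp.}, \textbf{31} (2006), 65--80.

\bibitem{Kap} N.\ Kapouleas. Complete constant mean curvature surfaces in Euclidean three-space. \emph{Ann.\ of Math.\ (2)}, \textbf{131} (1990), 239--330.

\bibitem{MMR} F.\ Mart\'in, R.\ Mazzeo, M.\ Rodr\'iguez. Minimal surfaces with positive genus and finite total curvature in $\HR$. \emph{Geom.\ Topol.}, \textbf{18} (2014), 141--177.

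\bibitem{MT} L.\ Mazet, M.\ Traizet. A quasi-periodic minimal surface. \emph{Comment.\ Math.\ Helv.}, \textbf{83} (2008), 573--601.

\bibitem{Men} A.\ Menezes. A half-space theorem for ideal Scherk graphs in $M\times\R$. \emph{Michigan Math.\ J.}, \textbf{63} (2014), 675--685.

\bibitem{MR} F.\ Morabito, M.\ Rodr\'iguez. Saddle towers and minimal $k$-noids in $\HR$. \emph{J.\ Inst.\ Math.\ Jussieu}, \textbf{11} (2012), 333--349.

\bibitem{Pyo} J.\ Pyo. New complete embedded minimal surfaces in $\HR$. \emph{Ann.\ Global Anal.\ Geom.}, \textbf{40} (2011), 167--176.

\bibitem{PR} J.\ Pyo, M.\ Rodr\'iguez. Simply connected minimal surfaces with finite total curvature in $\HR$. \emph{Int.\ Math.\ Res.\ Not.} (2014), 2944--2954.

\bibitem{Sato} K.\ Sato. Construction of higher genus minimal surfaces with one end and finite total curvature. \emph{Tohoku Math.\ J.}, \textbf{48} (1996), 229--246.

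\bibitem{WW} M.\ Weber, M.\ Wolf. Minimal surfaces of least total curvature and moduli spaces of plane polygonal arcs. \emph{Geom.\ Funct.\ Anal.}, \textbf{8} (1998), 1129--1170.

\end{thebibliography}
\end{document}
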